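\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\kl}{kl}

\begin{document}
\title{Causal inference with multi-state models -- when, and by how much, the estimands and estimators of the population-attributable fraction differ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a time-dependent exposure, the population-attributable fraction (PAF) has an observable and a counterfactual version. Von Cube, Schumacher and Wolkewitz showed that the two differ even without confounding. For complete follow-up and no covariates, they identified the inverse-probability weighted estimator of the counterfactual PAF with an Aalen-Johansen estimator.

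We replace this identity by one that holds for arbitrary weights, with censoring and time-varying confounders, and we determine all pooled logistic models under which the two estimators coincide. We prove that the Aalen-Johansen estimator obeys the Chernoff bound of an exposure-free cohort whose size is the effective sample size. The exponent is optimal, and no positivity assumption is needed. For the estimands, we find the exact range of their difference and necessary and sufficient conditions for its sign and for equality.

\textbf{keywords:} Aalen-Johansen estimator, Competing risks, Finite-sample inference, Inverse-probability weighting, Sharp bounds, Time-dependent exposure
\end{abstract}

\section{Introduction}

The population-attributable fraction (PAF) compares the risk of an outcome in a population with the risk in the absence of an exposure. In hospital epidemiology, a typical outcome is death in the intensive care unit (ICU) and a typical exposure is an infection acquired during the stay. Discharge alive competes with both.

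Two estimands are in use. The observable $PAF_o(t)$ of Schumacher et al.\ \cite{schumacher} refers to the patients who are still uninfected at time $t$. The counterfactual $PAF_c(t)$, motivated by Bekaert et al.\ \cite{bekaert}, refers to a world without infections.

Von Cube et al.\ \cite{cube} proved two identities for samples with complete follow-up and without covariates. The naive estimator of \cite{bekaert} equals the multi-state estimator of $PAF_o(t)$. The inverse-probability weighted (IPW) estimator of \cite{bekaert} equals the Aalen-Johansen estimator of $PAF_c(t)$. They also stressed that the estimands differ in the absence of confounding, and named constant hazards as the only exception at the end of follow-up. Their companion article \cite{cube2} examines the difference by simulation.

Steen et al.\ \cite{steen} then wrote the competing proposals as weighted averages, traced their biases to the weights, and included time-varying confounders. For Kaplan-Meier weights, the equivalence of weighted and product-limit estimators goes back to \cite{satten}. Mao \cite{mao} showed that, with these weights, it holds in every sample only for multi-state models with a single transient state. For baseline covariates, Xu et al.\ \cite{xu} obtained it with calibrated weights. It is also well known that IPW and the g-formula agree when all models are saturated \cite{hernan}. To our knowledge, neither the covariate models that preserve the equivalence nor the possible differences between the two estimands have been characterized.

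Section \ref{sec:def} recalls the estimands. In Section \ref{sec:estimands}, we determine how far apart they can be, which is larger, and when they are equal. Equality turns out to depend on proportional rather than constant hazards.

Section \ref{sec:estimators} contains our extension of the two identities of \cite{cube}. Both are special cases of one formula, valid for all weights. The formula leads to a necessary and sufficient condition on the weight model.

In Section \ref{sec:finite}, we turn the statement that the Aalen-Johansen estimator estimates $PAF_c(t)$ into a finite-sample inequality with the optimal exponent. A data example and a discussion follow. All proofs are in the appendix.

\section{The PAF for time-dependent exposures and competing risks}\label{sec:def}

We use the extended illness-death model. Patients start uninfected in State 0 and may move to State 1 (infected), State 2 (discharged) or State 3 (dead). From State 1 they may move to State 4 (discharged) or State 5 (dead). The hazards $\alpha_{kl}$ are locally integrable, and $P_{0l}(0,t)$ are the transition probabilities. The variables $D(t)$ and $E(t)$ indicate death in the ICU and infection by time $t$.

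In this section and the next there is no confounding, so eliminating infections amounts to setting $\alpha_{01}=0$. Let $T_0$ be the length of stay and $D_0(t)$ the death indicator in that world, and put
\[
S(t)=\exp\Bigl(-\int_0^t(\alpha_{02}+\alpha_{03})\Bigr),\qquad G(t)=\exp\Bigl(-\int_0^t\alpha_{01}\Bigr).
\]
The two death risks among the unexposed are
\[
F_o(t)=P(D(t)=1\mid E(t)=0),\qquad F_c(t)=P(D_0(t)=1)=\int_0^tS\alpha_{03},
\]
and the estimands are
\[
PAF_o(t)=1-\frac{F_o(t)}{P(D(t)=1)},\qquad PAF_c(t)=1-\frac{F_c(t)}{P(D(t)=1)}.
\]

Let $a=P(D(t)=1,E(t)=0)$ and $b=P(D(t)=0,E(t)=0)$ be the unexposed cells of the fourfold table at $t$. Since $P_{00}(0,s)=G(s)S(s)$,
\begin{equation}\label{eq:ab}
a=\E\bigl[D_0(t)G(T_0\wedge t)\bigr],\qquad b=\E\bigl[(1-D_0(t))G(T_0\wedge t)\bigr].
\end{equation}
Thus $F_o(t)=a/(a+b)$ is the counterfactual risk after reweighting by $G(T_0\wedge t)$, which favours short stays. Related weighted representations in discrete time are given in \cite{steen}.

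\section{Comparison of $PAF_o(t)$ and $PAF_c(t)$}\label{sec:estimands}

\subsection{The range of the difference}

\begin{theorem}\label{thm:range}
Fix $t<\infty$ and an infection hazard with $g=G(t)<1$.
\begin{enumerate}
\item[(i)] Whatever the other four hazards,
\[
\max\{a,\,1-b/g\}\le F_c(t)\le\min\{a/g,\,1-b\}.
\]
\item[(ii)] Take any fourfold table with positive cells and $a+b>g$, and any $c$ strictly between these bounds. There are bounded hazards $\alpha_{02},\alpha_{03},\alpha_{14},\alpha_{15}$ that produce this table and $F_c(t)=c$.
\item[(iii)] We have
\[
|PAF_o(t)-PAF_c(t)|\;P(D(t)=1)\le\tanh\Bigl(\frac14\int_0^t\alpha_{01}\Bigr),
\]
and for each infection hazard the right side cannot be lowered.
\end{enumerate}
\end{theorem}

By \eqref{eq:ab}, every model has $a+b\ge g$. Bounds of the form (i) are familiar from sensitivity analysis with bounded weights \cite{tan}. Part (ii) shows that the time dependence of exposure alone fills the whole interval.

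If the infection hazard is unknown, $g$ may be arbitrarily small and the bounds become $a$ and $1-b$. These are the bounds of Manski \cite{manski}, which allow arbitrary confounding. Hence, given only the fourfold table, assuming no confounding does not narrow the bounds on $PAF_c(t)$ at all.

\subsection{Sign and equality at one time point}

Let $0<t\le\infty$ and $0<F_c(t)<1$. For $d=0,1$ put $H_d(s)=P(T_0\le s\mid D_0(t)=d)$. These functions depend only on $\alpha_{02}$ and $\alpha_{03}$, which we hold fixed.

\begin{theorem}\label{thm:sign}
We have
\begin{equation}\label{eq:gap}
F_o(t)-F_c(t)=\frac{F_c(t)(1-F_c(t))}{P(E(t)=0)}\int_0^t(H_1-H_0)\,G\alpha_{01}.
\end{equation}
\begin{enumerate}
\item[(i)] $PAF_o(t)\le PAF_c(t)$ for every infection hazard if and only if $H_1\ge H_0$ on $[0,t)$. The same holds with both inequalities reversed.
\item[(ii)] $PAF_o(t)=PAF_c(t)$ for every infection hazard if and only if $t=\infty$, $S(\infty)=0$ and $\alpha_{03}=\rho(\alpha_{02}+\alpha_{03})$ almost everywhere for a constant $\rho$. Otherwise, the constant infection hazards that give equality are isolated in $(0,\infty)$.
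\item[(iii)] If $r=\alpha_{03}/(\alpha_{02}+\alpha_{03})$ is non-increasing, then $PAF_o(t)\le PAF_c(t)$. If $r$ is non-decreasing and $S(\infty)=0$, then $PAF_o(\infty)\ge PAF_c(\infty)$.
\end{enumerate}
\end{theorem}

Constant hazards are therefore not the only exception. Once all patients have left the ICU, proportional death and discharge hazards without infection suffice, whatever the other three hazards are. Part (iii) proves the pattern seen in the simulations of \cite{cube,cube2}.

\subsection{Equality of the two curves}

Fix $\tau<\infty$ with $F_c(\tau)>0$. Let $t_1=\sup\{s:S(s)=1\}$ and $t_0=\sup\{s:F_c(s)=0\}$ be the times at which exits and deaths begin. Put $j(s)=0$ for $s\le t_0$ and
\[
j(s)=\frac{\alpha_{03}(s)}{F_c(s)}\exp\Bigl(-\int_s^\tau\frac{(1-S)\alpha_{03}}{F_c}\Bigr),\qquad t_0<s\le\tau.
\]

\begin{theorem}\label{thm:curve}
$F_o=F_c$ on $[0,\tau]$ if and only if $G\alpha_{01}=\kappa j$ almost everywhere on $(t_1,\tau)$ for some constant $\kappa\ge0$. A value $\kappa>0$ is possible if and only if $j$ is integrable. In particular:
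\begin{enumerate}
\item[(i)] If $\alpha_{02}$, $\alpha_{03}$ and $1/\alpha_{03}$ are bounded near zero, the curves agree only if no infections occur before $\tau$.
\item[(ii)] If $t_1<t_0$, they agree for a one-parameter family of infection hazards that do not vanish on $(t_0,\tau)$.
\end{enumerate}
\end{theorem}

\section{Comparison of the estimators}\label{sec:estimators}

We now observe $n$ patients on days $s=1,\dots,t$ and allow censoring and confounding. Within a day, censoring comes first, then infection, then discharge or death. A patient in State 0 who is censored or infected is called \emph{removed}. Let $\cR_s$ be the patients under observation in State 0 at the start of day $s$, and $\cR_s'$ those among them who are not removed on that day.

Put $W_i(0)=1$ and give each $i\in\cR_s'$ an \emph{arbitrary} weight $W_i(s)>0$. As in \cite{bekaert}, the weight becomes zero on removal and stays fixed after discharge or death. The IPW estimator of the counterfactual risk is
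\[
\hat F^{IPW}(t)=\frac{\sum_iW_i(t)\one(i\text{ is seen in State 3 by day }t)}{\sum_iW_i(t)},
\]
where we assume a positive denominator.

For $l=2,3$, let $\hat\alpha_l(s)$ be the weighted proportion of $\cR_s'$ that moves to State $l$ on day $s$ (zero if $\cR_s'$ is empty). The Aalen-Johansen estimator with the same weights is
\[
\hat F^{AJ}(t)=\sum_{s\le t}\hat S(s-1)\hat\alpha_3(s),\qquad \hat S(s)=\prod_{r\le s}\bigl(1-\hat\alpha_2(r)-\hat\alpha_3(r)\bigr).
\]
If the weights depend only on the day, this is the ordinary Aalen-Johansen estimator that censors at infection. Both risks are converted to a PAF with the same estimate of $P(D(t)=1)$, so it suffices to compare the risks.

\subsection{An identity for arbitrary weights}

The factor by which the total weight of the risk set changes on day $s$, and its cumulative product, are
\[
\ell_s=\frac{\sum_{i\in\cR_s'}W_i(s)}{\sum_{i\in\cR_s}W_i(s-1)},\qquad L(s)=\prod_{r\le s}\ell_r,
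\]
with $\ell_s=1$ if $\cR_s$ is empty.

Let $\hat\E$ refer to the law with mass $\hat S(s-1)\hat\alpha_l(s)$ on an exit to State $l$ on day $s\le t$, and mass $\hat S(t)$ on no exit. Under this law, $D$ indicates death and $T$ is the day of exit, with $T=t$ if there is none. Then $\hat F^{AJ}(t)=\hat\E D$.

\begin{theorem}\label{thm:identity}
For every sample and all weights,
\begin{equation}\label{eq:tilt}
\hat F^{IPW}(t)=\frac{\hat\E[D\,L(T)]}{\hat\E[L(T)]}.
\end{equation}
\begin{enumerate}
\item[(i)] With the weights held fixed, $\hat F^{IPW}(t)=\hat F^{AJ}(t)$ for every labelling of the observed exits as deaths or discharges if and only if $L(T)$ is almost surely constant.
\item[(ii)] If $L(t)>0$ and $\omega=\max_{1\le r,s\le t}\log(L(r)/L(s))$, then
\[
|\hat F^{IPW}(t)-\hat F^{AJ}(t)|\le\tanh(\omega/4).
\]
The bound is attained for every $\omega$.
\item[(iii)] If $L(t)>0$, the IPW estimator with weights $W_i(s)/L(s)$, $i\in\cR_s'$, equals $\hat F^{AJ}(t)$.
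\end{enumerate}
\end{theorem}

For baseline covariates, the normalization in (iii) corresponds to the calibration in \cite{xu}.

Let $\hat K$ and $\hat G$ be the Kaplan-Meier estimators for censoring and for infection, based on the risk sets in State 0.

\begin{corollary}\label{cor}
The weights $1/(\hat K(s)\hat G(s))$ give $L\equiv1$, provided no risk set is emptied by removals. Then $\hat F^{IPW}(t)$ is the ordinary Aalen-Johansen estimator of $F_c(t)$.

The weights $1/\hat K(s)$ give $L=\hat G$, provided no risk set is emptied by censoring. Then $\hat F^{IPW}(t)=\hat P_{03}/(\hat P_{00}+\hat P_{02}+\hat P_{03})$, the Aalen-Johansen estimator of $F_o(t)$.
\end{corollary}

Without censoring, $\hat K\equiv1$ and these are the two identities of \cite{cube}. Formula \eqref{eq:tilt} has the same form as \eqref{eq:ab}: weights that fail to conserve the total weight distort the estimate just as conditioning on $E(t)=0$ distorts the estimand.

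\subsection{The weight models that give equivalence}

In practice, and in \cite{bekaert}, the weights come from a pooled logistic regression. Even its simplest form breaks the equivalence. Take four patients. On day 1, one is infected and another dies. On day 2, the other two are discharged. The intercept-only model estimates a daily infection probability of $1/6$, and
\[
\hat F^{IPW}(2)=5/17,\qquad \hat F^{AJ}(2)=1/3.
\]

We now classify all such models. Let $t\ge2$, and let $\cH_s$ be the finite set of possible covariate histories at the start of day $s$. A history $h\in\cH_s$ determines the earlier histories $h_r\in\cH_r$, $r\le s$, and has at least one continuation if $s<t$.

A pooled logistic model is a linear space $\cV$ of functions on the disjoint union $\cH$ of the $\cH_s$ that contains the constants. It states that the logit of the daily removal probability is $v(h)$ for some $v\in\cV$. With the maximum likelihood estimate $\hat v$, a patient with history $h\in\cH_s$ receives the weight $\prod_{r\le s}(1+e^{\hat v(h_r)})$.

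A patient's \emph{record} consists of the last history and the event on that day: removal, discharge, death or, on day $t$, none.

\begin{theorem}\label{thm:models}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\hat F^{IPW}(t)=\hat F^{AJ}(t)$ in every sample in which both are defined.
\item[(b)] $\sqrt n\,(\hat F^{IPW}(t)-\hat F^{AJ}(t))\to0$ in probability, for independent patients from any law that obeys the model and gives every record positive probability.
\item[(c)] $\cV=\cV_1\oplus\dots\oplus\cV_t$, with $\cV_s$ supported on $\cH_s$. For each $s\ge2$, $\cV_s$ consists of all functions that are constant on the cells of some partition of $\cH_s$, and it contains $h\mapsto v(h_{s-1})$ for all $v\in\cV_{s-1}$.
\end{enumerate}
\end{theorem}

In words, no parameter may be shared between days, and from day 2 on the model must be saturated on nested strata. Kaplan-Meier weights correspond to one stratum per day. For every model outside this class, the two estimators fail to be equivalent even to first order, under some law for which the model is correct.

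\section{Accuracy of the estimator of $PAF_c(t)$}\label{sec:finite}

To cover time-varying confounding, we split State 0 into finitely many states that record the confounders. Let $X_i(s)$ be the state of patient $i$ at the end of day $s$, up to removal. We assume the following.

\begin{quote}
(A) Patients are independent and identically distributed. Without infections, the states form a Markov chain with transition matrices $P_s$ and the same initial law. Given a patient's earlier states and no removal up to and including day $s$, the state $X_i(s)$ has law $P_s(X_i(s-1),\cdot)$.
\end{quote}

The last part follows from consistency and sequential exchangeability. The Markov property is automatic if the states record the confounder history, or if there is only one state in the ICU. Removal may depend on the past in any way, and positivity is not assumed.

Let $Y_s(x)$ count the patients with $X_i(s-1)=x$ who are not removed by day $s$. Let $\hat P_s(x,\cdot)$ be their empirical transition law (a unit mass at $x$ if there are none). With the empirical initial law $\hat p_0$, the Aalen-Johansen estimator is $\hat p_s=\hat p_{s-1}\hat P_s$, and $\hat F(t)=\hat p_t(3)$ estimates $F_c(t)=P(D_0(t)=1)$. With a single state in the ICU, this is the estimator of \cite{cube}. Define the \emph{effective sample size}
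\[
\hat m=\min\{Y_s(x)/\hat p_{s-1}(x):\ s\le t,\ \hat p_{s-1}(x)>0\}.
\]
With a single state in the ICU, $\hat m=n\hat K(t)\hat G(t)$, the quantity behind Peto's variance formula \cite{peto}.

For a fixed $m\in(0,n]$, we also define a truncated estimator, in which no patient carries more than mass $1/m$:
\[
q_0=\hat p_0,\qquad q_s(y)=\sum_x\min\{q_{s-1}(x),\,Y_s(x)/m\}\,\hat P_s(x,y).
\]
If $\hat m\ge m$, then $q_t=\hat p_t$. In general, a mass $\lambda=1-\sum_yq_t(y)\ge0$ is lost.

Finally, let $\tilde X$ follow a patient until removal and then continue according to the $P_s$, with independent randomization. By (A), $\tilde D=\one(\tilde X(t)=3)$ has mean $F_c(t)$. We write $qf=\sum_xq(x)f(x)$, and $\kl(x,c)$ for the Kullback-Leibler divergence of Bernoulli$(x)$ from Bernoulli$(c)$.

\begin{theorem}\label{thm:mgf}
Assume (A). Let $f\ge0$ be a function of the state, and let $\xi$ be a bounded function of one patient's data, with sample mean $\bar\xi$. For all $n$ and $0<m\le n$,
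\begin{equation}\label{eq:mgf}
\E\exp\{m(\bar\xi+q_tf)\}\le\bigl(\E\exp\{\xi+f(\tilde X(t))\}\bigr)^m.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] For $F_c(t)\le x\le1$,
\[
P(\hat F(t)\ge x,\ \hat m\ge m)\le\exp\{-m\kl(x,F_c(t))\},
\]
and likewise for the lower tail. In particular,
\[
P(|\hat F(t)-F_c(t)|\ge\varepsilon,\ \hat m\ge m)\le2e^{-2m\varepsilon^2}.
\]
\item[(ii)] With $\varepsilon=\sqrt{\log(2/\delta)/(2m)}$, the interval $[q_t(3)-\varepsilon,\ q_t(3)+\lambda+\varepsilon]$ contains $F_c(t)$ with probability at least $1-\delta$.
\item[(iii)] If $D(t)$ is observed for all patients and has sample mean $\bar D$, then $\widehat{PAF}_c(t)=1-\hat F(t)/\bar D$, defined on $\{\bar D>0\}$, satisfies for every $\psi$
\[
P(\widehat{PAF}_c(t)\ge\psi,\ \hat m\ge m)\le\inf_{u\ge0}\bigl(\E e^{u\{(1-\psi)D(t)-\tilde D\}}\bigr)^m.
\]
The lower tail obeys the same bound with $u\le0$.
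\item[(iv)] The exponent $m\kl(x,F_c(t))$ in (i) is optimal for every limiting ratio $m/n\in(0,1]$.
\end{enumerate}
\end{theorem}

The bound in (i) is the Chernoff bound for a cohort of $m$ patients in which infections have actually been eliminated. The bound in (iii) is the Chernoff bound that would apply if both $D(t)$ and $\tilde D$ were seen for $m$ patients. Neither involves the number of days or states.

Earlier exponential inequalities for the Kaplan-Meier estimator \cite{blm,goldberg} contain an additional constant in the exponent and do not cover time-varying confounders. For plug-in estimators in finite Markov models, Ren et al.\ \cite{ren} reach the optimal rate up to logarithmic factors, in terms of the smallest visiting probability. Our proof combines Efron's view of the product-limit estimator as a redistribution of mass \cite{efron} with H\"older's inequality.

\section{Data example}

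We use the counts reported in \cite{cube} for the SIR-3 sample. Of 1313 patients, 108 acquired pneumonia, 126 died without it and 21 died with it. For illustration only, we count censored patients as survivors and ignore sampling error. Then $a=126/1313$, $b=1079/1313$ and $PAF_o=0.066$.

By Theorem \ref{thm:range}, every value of $PAF_c$ between
\[
1-234/147\approx-0.59\qquad\text{and}\qquad 1-126/147\approx0.14
\]
arises from an unconfounded model with exactly this table. If we knew that $G(t)=0.8$, the range would shrink to about $(-0.07,\,0.14)$. The table thus leaves even the sign open. The estimates obtained in \cite{cube} from the event times, $0.073$ and $0.055$, are close to each other, but this could not have been inferred from the table.

\section{Discussion}

One mechanism separates both the estimands and the estimators: the counterfactual law is reweighted by a function of the length of stay. This function is $G$ for the estimands and $L$ for the estimators. It gives the sharp bounds and the conditions for equality above.

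For practice, Theorem \ref{thm:models} means that the equivalence in \cite{cube} does not carry over to the usual pooled logistic weights. The factors $\ell_s$ measure the departure, and dividing the weights by $L(s)$ removes it. This normalization does not correct for omitted confounders.

Some limits remain. Theorems \ref{thm:range} to \ref{thm:curve} concern the unconfounded model. Theorem \ref{thm:mgf} needs finitely many states and a value of $m$ chosen in advance, and it is pointwise in $t$. A union bound gives a band over finitely many days, but we have not proved a time-uniform band with the same constants.

\section*{Abbreviations}
\begin{tabular}{ll}
$F_o(t)$, $F_c(t)$ & Observable and counterfactual death risk among unexposed\\
$\hat F^{IPW}(t)$ & Weighted estimator of Bekaert et al.\\
$\hat F^{AJ}(t)$ & Aalen-Johansen estimator with the same weights\\
$\hat F(t)$ & Aalen-Johansen estimator with confounders as states\\
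$L(s)$ & Cumulative change in the weight of the risk set\\
$\hat m$ & Effective sample size
\end{tabular}

\appendix
\section{Appendix}

\subsection{A lemma on reweighting}

We use the following standard fact, with $\sigma(x)=1/(1+e^{-x})$.

\begin{lemma}\label{lem}
Let $D\in\{0,1\}$ and $Z\ge0$ be random variables with $0<\E Z<\infty$. Put $c=\E D$ and $o=\E[DZ]/\E Z$. Then $o-c=\Cov(D,Z)/\E Z$. If $Z$ takes values in $[z,ze^\omega]$ for some $z>0$, then $|o-c|\le\tanh(\omega/4)$.
\end{lemma}

\begin{proof}
The identity is immediate, and $o=c$ if $c\in\{0,1\}$. Otherwise the odds of $o$ and $c$ have the ratio $\E[Z\mid D=1]/\E[Z\mid D=0]$, so their logits differ by at most $\omega$. The largest increase of $\sigma$ over an interval of length $\omega$ is $\sigma(\omega/2)-\sigma(-\omega/2)=\tanh(\omega/4)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

(i) Since $g\le G(T_0\wedge t)\le1$, \eqref{eq:ab} gives $gF_c\le a\le F_c$ and $g(1-F_c)\le b\le1-F_c$.

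(ii) The condition on $c$ says that $a/c$ and $b/(1-c)$ lie in $(g,1)$. Let death without infection have counterfactual probability $c$. Given death, let $T_0$ be a mixture of the uniform laws on $[0,\delta]$ and $[t-\delta,t]$. Otherwise, let the patient either be discharged at a uniform time in $[0,\delta]$ or stay beyond $t$.

The function $G$ is continuous, with $G(0)=1$ and $G(t)=g$. So for small $\delta$ there are mixing proportions in $(0,1)$ for which the conditional means of $G(T_0\wedge t)$ are $a/c$ and $b/(1-c)$. The exit densities are bounded and $S(t)>0$, so this law has bounded hazards on $[0,t]$. By \eqref{eq:ab} it yields the cells $a$ and $b$.

Now take $\alpha_{14}=0$ and a constant $\alpha_{15}$. As this constant runs from $0$ to $\infty$, $P_{05}(0,t)$ runs continuously from $0$ to $1-a-b$. Hence the two exposed cells can be matched as well.

(iii) Apply Lemma \ref{lem} with $Z=G(T_0\wedge t)$ and $\omega=-\log g$. For sharpness, use (ii) with $c=\sigma(-\omega/2)$, $a/c\uparrow1$ and $b/(1-c)\downarrow g$. Then $F_o(t)\to\sigma(\omega/2)$. \qed

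\subsection{Proof of Theorem \ref{thm:sign}}

We have
\[
G(T_0\wedge t)=G(t)+\int_0^t\one(T_0\le s)G(s)\alpha_{01}(s)\,ds
\]
and
\[
\Cov\bigl(D_0(t),\one(T_0\le s)\bigr)=F_c(t)(1-F_c(t))(H_1(s)-H_0(s)).
\]
Now \eqref{eq:gap} follows from \eqref{eq:ab} and Lemma \ref{lem}.

(i) Sufficiency is clear from \eqref{eq:gap}. If the continuous function $H_1-H_0$ has the wrong sign somewhere, take an infection hazard supported near that point.

(ii) By (i), equality for all infection hazards means $H_1=H_0$ on $[0,t)$. As $s\uparrow t$ we have $H_1(s)\to1$, so this forces $P(T_0<t)=1$. Since $S>0$ at finite times, $t=\infty$ and $S(\infty)=0$. In that case $H_1=H_0$ is equivalent to $F_c(s)=F_c(\infty)(1-S(s))$ for all $s$. Differentiation shows that this is the stated proportionality.

For a constant infection hazard $z$, the integral in \eqref{eq:gap} is $z\int_0^t(H_1-H_0)e^{-zs}ds$. This is analytic for $\operatorname{Re}z>0$. By uniqueness of the Laplace transform it vanishes identically only if $H_1=H_0$. Otherwise its zeros are isolated.

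(iii) The probability $P(D_0(t)=1\mid T_0=s)$ is $r(s)$ for finite $s\le t$ and zero otherwise. In the first case it is non-increasing in $s$, so its covariance with each $\one(T_0\le s')$ is non-negative and $H_1\ge H_0$. In the second case $T_0$ is finite and the probability is non-decreasing, so $H_1\le H_0$. \qed

\subsection{Proof of Theorem \ref{thm:curve}}

Put $\gamma=G\alpha_{01}=-G'$, $u(t)=P(E(t)=0)$ and $k=u-G$. Then $u'=-S\gamma$ and
\[
k(t)=\int_0^t(1-S)\gamma.
\]
Since $(uF_o)'=GS\alpha_{03}$ and $F_c'=S\alpha_{03}$,
\[
\bigl(u(F_o-F_c)\bigr)'=S\,(F_c\gamma-k\alpha_{03}).
\]
On $(0,t_0)$ both $F_c$ and $\alpha_{03}$ vanish almost everywhere. So the curves agree if and only if
\begin{equation}\label{eq:ode}
\gamma=k\alpha_{03}/F_c\quad\text{almost everywhere on }(t_0,\tau).
\end{equation}

Let $\phi$ be the exponential factor in the definition of $j$. It is non-decreasing, and $\phi'=(1-S)j$. As $\alpha_{03}/F_c\ge(\log F_c)'$ is not integrable at $t_0$,
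\begin{equation}\label{eq:phi}
j\text{ integrable}\ \Longrightarrow\ \phi(t_0+)=0.
\end{equation}

Assume \eqref{eq:ode}. Then $k'=(1-S)\alpha_{03}k/F_c$, so $k=\kappa\phi$ and $\gamma=\kappa j$ on $(t_0,\tau)$, with $\kappa=k(\tau)$. Because $\gamma$ is integrable, either $\kappa=0$ or \eqref{eq:phi} applies. In both cases $k(t_0)=0$, which gives $\gamma=0$ almost everywhere on $(t_1,t_0)$.

Conversely, let $\gamma=\kappa j$ on $(t_1,\tau)$. Then $k(t_0)=0$, $\kappa\phi(t_0+)=0$ and $k'=\kappa\phi'$ on $(t_0,\tau)$. So $k=\kappa\phi$ and \eqref{eq:ode} holds. If $j$ is integrable, each $0<\kappa<1/\int_0^\tau j$ is realized by $G(t)=1-\kappa\int_0^tj$.

In case (i), $t_0=t_1=0$ and $(1-S)\alpha_{03}/F_c$ is bounded near zero. Hence $\phi(0+)>0$, and $j$ is not integrable by \eqref{eq:phi}. In case (ii), $j\le\phi'/(1-S(t_0))$ is integrable. \qed

\subsection{Proof of Theorem \ref{thm:identity} and Corollary \ref{cor}}

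We claim that
\begin{equation}\label{eq:mass}
\sum_{i\in\cR_s'}W_i(s)=nL(s)\hat S(s-1).
\end{equation}
For $s=1$ this is the definition of $\ell_1$. If it holds for $s$, the patients who remain in the ICU form $\cR_{s+1}$ and have total weight $nL(s)\hat S(s)$. Multiplication by $\ell_{s+1}$ gives the claim for $s+1$.

So the patients who move to State $l$ on day $s$ have total weight $nL(s)\hat S(s-1)\hat\alpha_l(s)$, which they keep. Those who remain after day $t$ have total weight $nL(t)\hat S(t)$. The numerator and denominator of $\hat F^{IPW}(t)$ are therefore $n\hat\E[DL(T)]$ and $n\hat\E[L(T)]$. This proves \eqref{eq:tilt}.

(i) Sufficiency is clear. For necessity, note that $L$ and the law of $T$ do not depend on the labels. Label the exits of one day $s$ as deaths and all others as discharges. Equality then gives $L(s)=\hat\E L(T)$ for every day $s$ with an exit. Subtracting these terms from $\hat\E L(T)$ gives $L(t)=\hat\E L(T)$ if $\hat S(t)>0$.

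(ii) The bound is Lemma \ref{lem}. For equality take two patients. The first has weight $e^{\omega/2}$ and dies on day 1. The second has weights $1$ and $e^\omega$ and is discharged on day 2. Then $\ell_2=e^\omega$, $\hat F^{AJ}(2)=\sigma(\omega/2)$ and $\hat F^{IPW}(2)=\sigma(-\omega/2)$.

(iii) The new weights leave the $\hat\alpha_l$ unchanged and make every $\ell_s$ equal to one.

For the corollary, $\prod_{r\le s}|\cR_r'|/|\cR_r|=\hat K(s)\hat G(s)$. So weights $W(s)$ that depend only on the day give $L=W\hat K\hat G$. This proves the first statement, and $L=\hat G$ in the second.

With infection as a competing risk, the Aalen-Johansen estimators satisfy $\hat P_{00}(0,s)=\hat G(s)\hat S(s)$, and $\hat P_{0l}$ increases by $\hat G(s)\hat S(s-1)\hat\alpha_l(s)$ on day $s$, for $l=2,3$. Hence the numerator and denominator in \eqref{eq:tilt} are $\hat P_{03}$ and $\hat P_{00}+\hat P_{02}+\hat P_{03}$. \qed

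\subsection{Proof of Theorem \ref{thm:models}}

\subsubsection{(c) implies (a), and (a) implies (b)}

Assume (c), and consider a non-empty cell on a day $s\ge2$. The fitted removal probability is constant on the cell. By the score equation for the cell's indicator, it equals the observed proportion. By nesting, all patients in the cell share the weight $W_i(s-1)$. So the total weight of the cell is conserved, and $\ell_s=1$ for $s\ge2$. Thus $L(T)=\ell_1$ is constant, and \eqref{eq:tilt} gives (a).

If every record occurs in the sample, the log-likelihood is strictly concave and tends to $-\infty$ at infinity, so both estimators are defined. Under the laws in (b) this happens with probability tending to one. Hence (a) implies (b).

\subsubsection{(b) implies (c)}

\emph{Step 1: the derivative must vanish.} The difference $\Delta=\hat F^{IPW}(t)-\hat F^{AJ}(t)$ is a function of the empirical law of the records. By the implicit function theorem, it is smooth on the interior of the probability simplex. Let $Q$ be a law as in (b). The multinomial central limit theorem is non-degenerate within the simplex. So (b) and the delta method imply that all directional derivatives of $\Delta$ vanish at $Q$.

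\emph{Step 2: computing the derivative.} Fix $v\in\cV$ and $d_1,\dots,d_t\in(0,1/2)$. Define $Q$ as follows. The removal probability is $\pi=\sigma(v)$. A patient who is not removed on day $s$ dies with probability $d_s$ and is discharged with probability $1/2-d_s$, whatever the history. The initial and transition probabilities of the covariates are arbitrary and positive.

Let $Q(h)$ be the probability of being at risk with history $h$, and put
\[
\langle f,f'\rangle=\sum_{h\in\cH}Q(h)f(h)f'(h),\qquad W(h)=\prod_{r\le s}(1+e^{v(h_r)})\quad(h\in\cH_s).
\]
Take a function $e$ on $\cH$ that is orthogonal to $\cV$. Let $Q_\epsilon$ arise from $Q$ by replacing $\pi$ with $\pi_\epsilon=\pi+\epsilon e$. Write $\hat\pi_\epsilon$ and $\hat W_\epsilon$ for the fitted probabilities and weights under $Q_\epsilon$, and use a dot for derivatives at $\epsilon=0$.

The score equations are $\sum_hQ_\epsilon(h)(\pi_\epsilon-\hat\pi_\epsilon)(h)\,w(h)=0$ for all $w\in\cV$. Since $\hat\pi_0=\pi$, differentiation gives $\langle e-\pi(1-\pi)\dot v,w\rangle=0$, where $\dot v\in\cV$ is the derivative of the fitted logit. Taking $w=\dot v$ shows that $\dot v=0$.

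Next,
\[
\ell_s-1=\frac{\sum_{h\in\cH_s}Q_\epsilon(h)\hat W_\epsilon(h)(\hat\pi_\epsilon-\pi_\epsilon)(h)}{\sum_{h\in\cH_s}Q_\epsilon(h)\hat W_\epsilon(h)(1-\hat\pi_\epsilon(h))}.
\]
At $\epsilon=0$ we therefore have $L\equiv1$, and the denominator is $\hat S(s-1)=2^{1-s}$ by \eqref{eq:mass}. Hence
\[
\dot\ell_s=-2^{s-1}\langle e,W\one_{\cH_s}\rangle.
\]

The exit probabilities do not depend on the history, so the law behind $\hat\E$ does not depend on $\epsilon$. Put $c_s=\hat\E[D\mid T\ge s]$. Under that law, $\Cov(D,\one(T\ge s))=2^{1-s}(c_s-c_1)$. Differentiating \eqref{eq:tilt} now gives
\[
\dot\Delta=\sum_s\dot\ell_s\Cov(D,\one(T\ge s))=-\Bigl\langle e,\sum_{s=2}^t(c_s-c_1)W\one_{\cH_s}\Bigr\rangle.
\]
This vanishes for all $e\perp\cV$, so the last sum belongs to $\cV$.

We have $c_s=d_s+c_{s+1}/2$, with $c_{t+1}=0$. As the $d_s$ vary, $(c_1,\dots,c_t)$ therefore fills an open set. It follows that
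\begin{equation}\label{eq:closed}
\one_{\cH_s}(h)\prod_{r\le s}(1+e^{v(h_r)})\in\cV\qquad\text{for all }v\in\cV\text{ and }2\le s\le t.
\end{equation}

\emph{Step 3: the structure of $\cV$.} With $v=0$, \eqref{eq:closed} gives $\one_{\cH_s}\in\cV$ for $s\ge2$. As $\cV$ contains the constants, also $\one_{\cH_1}\in\cV$. We may thus replace $v$ by $v+\sum_r(\log z_r)\one_{\cH_r}$ with $z_r>0$. Then \eqref{eq:closed} is a polynomial in $(z_1,\dots,z_s)$ with values in $\cV$, so its coefficients lie in $\cV$. The coefficient of $z_r$ is $\one_{\cH_s}(h)e^{v(h_r)}$.

Replace $v$ by $\theta v$ and differentiate once and twice at $\theta=0$. This shows that
\[
\one_{\cH_s}(h)\,v(h_r)\in\cV,\qquad \one_{\cH_s}(h)\,v(h_r)^2\in\cV\qquad(s\ge2,\ r\le s).
\]
The first relation gives the direct sum (take $r=s$) and the nesting (take $r=s-1$). By the second, $\cV_s$ is closed under squares and hence under products. An algebra of functions on a finite set that contains the constants consists of all functions constant on the cells of a partition. This is (c). \qed

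\subsection{Proof of Theorem \ref{thm:mgf}}

\subsubsection{Notation}

Let $\cF_s$ be generated by all states and removals up to the end of day $s$, where a patient's states are recorded until removal. Let $\cG_s$ be generated by $\cF_{s-1}$ and the removals of day $s$. Each of these $\sigma$-fields is a product over patients, so the patients remain independent given any of them.

Let $N_s$ be the set of patients not removed by day $s$, including those in States 2 and 3. For $i\in N_s$ with $X_i(s-1)=x$, put
\[
w_i(s)=\min\{q_{s-1}(x)/Y_s(x),\,1/m\}.
\]
These weights are $\cG_s$-measurable, and
\[
q_s(y)=\sum_{i\in N_s}w_i(s)\one(X_i(s)=y).
\]
By induction on $s$ we have $q_{s-1}(x)\ge Y_s(x)/n$, so that
\begin{equation}\label{eq:w}
1/n\le w_i(s)\le1/m.
\end{equation}

Define $h_s=\log(P_{s+1}\cdots P_te^f)\ge0$, so that $h_t=f$. Put $\eta_i(0)=h_0(X_i(0))$. For $s\ge1$, put $\eta_i(s)=h_s(X_i(s))$ if $i\in N_s$, and $\eta_i(s)=\eta_i(s-1)$ otherwise. By (A),
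\begin{equation}\label{eq:mart}
\E\bigl[e^{\eta_i(s)-\eta_i(s-1)}\mid\cG_s\bigr]=1.
\end{equation}

Let $U_i=\exp\{\xi_i+\eta_i(t)\}$. Averaging over the randomization in $\tilde X$ shows that $\E U_i=\E\exp\{\xi+f(\tilde X(t))\}$. Finally, put
\[
B_s=q_sh_s-\frac1n\sum_{i=1}^n\eta_i(s),\qquad M_s=e^{mB_s}\prod_{i=1}^n\E[U_i\mid\cF_s]^{m/n}.
\]

\subsubsection{Proof of \eqref{eq:mgf}}

We show that $M_s$ is a supermartingale. The weights $w_i(s)$ of the patients with $X_i(s-1)=x$ add up to at most $q_{s-1}(x)$. As $h_{s-1}\ge0$,
\[
\sum_{i\in N_s}w_i(s)\eta_i(s-1)\le q_{s-1}h_{s-1}.
\]
Put $\beta_i=m(w_i(s)-1/n)$ for $i\in N_s$, and $\beta_i=0$ otherwise. It follows that
\[
m(B_s-B_{s-1})\le\sum_i\beta_i\bigl(\eta_i(s)-\eta_i(s-1)\bigr),
\]
and therefore
\[
M_s\le e^{mB_{s-1}}\prod_i\E[U_i\mid\cF_s]^{m/n}\bigl(e^{\eta_i(s)-\eta_i(s-1)}\bigr)^{\beta_i}.
\]

By \eqref{eq:w}, $\beta_i\ge0$ and $m/n+\beta_i\le1$. Given $\cG_s$, the $\beta_i$ are fixed and the factors of the product are independent. H\"older's inequality, applied to each factor, and \eqref{eq:mart} give
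\[
\E[M_s\mid\cG_s]\le e^{mB_{s-1}}\prod_i\E[U_i\mid\cG_s]^{m/n}.
\]
The remaining factors are independent given $\cF_{s-1}$, and $m/n\le1$. So Jensen's inequality yields $\E[M_s\mid\cF_{s-1}]\le M_{s-1}$.

Since $B_0=0$, the same argument gives $\E M_0\le(\E U_1)^m$. At the other end,
\[
\exp\{m(\bar\xi+q_tf)\}=e^{mB_t}\prod_iU_i^{m/n},
\]
and the conditional expectation of this given $\cF_t$ is at most $M_t$. This proves \eqref{eq:mgf}.

\subsubsection{Proof of (i) to (iv)}

Write $c=F_c(t)$. Take $\xi=0$ and $f=u\one_{\{3\}}$ with $u\ge0$. Then \eqref{eq:mgf} reads
\[
\E e^{muq_t(3)}\le(1-c+ce^u)^m.
\]
Markov's inequality and optimization over $u$ give $P(q_t(3)\ge x)\le e^{-m\kl(x,c)}$ for $x\ge c$.

The choice $f=u(1-\one_{\{3\}})$ gives in the same way $P(q_t(3)+\lambda\le x)\le e^{-m\kl(x,c)}$ for $x\le c$. Since $\kl(x,c)\ge2(x-c)^2$, this proves (ii). On $\{\hat m\ge m\}$ we have $q_t=\hat p_t$ and $\lambda=0$, which proves (i).

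On that event $q_t$ has total mass one, so a constant may be added to $f$. Thus, for $f$ of either sign,
\[
\E\bigl[e^{m(\bar\xi+\hat p_tf)}\one(\hat m\ge m)\bigr]\le\bigl(\E e^{\xi+f(\tilde X(t))}\bigr)^m.
\]
The event $\widehat{PAF}_c(t)\ge\psi$ implies $(1-\psi)\bar D-\hat F(t)\ge0$. So (iii) follows with $\xi=u(1-\psi)D(t)$ and $f=-u\one_{\{3\}}$. The lower tail is symmetric.

For (iv), take a single state in the ICU and $0<c<x<1$. Let removals occur only on day 1, with probability $1-g$, and let $m=\lceil ng\rceil$. Then $\hat m$ is the number of patients not removed, and $P(\hat m=m)=e^{-o(n)}$. Given $\hat m=m$, the variable $m\hat F(t)$ is binomial with parameters $m$ and $c$. By Stirling's formula,
\[
P(\hat F(t)\ge x,\ \hat m\ge m)\ge\exp\{-m\kl(x,c)-o(m)\},
\]
which matches (i). \qed

\end{document}
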